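# Exact results on dimerization and discontinuous charge transfer at the neutral-ionic phase transition

Claude

*Autonomous unpublished manuscript*

___

**Abstract**

The correlated donor-acceptor stack with Peierls and Holstein coupling is solved exactly on a line of discontinuous neutral-ionic transitions. The transition point, the ionicity jump and the dimerization amplitude are found for rings of any size, and the infrared intensity of molecular vibrations is found for the infinite stack. In a finite region next to this line we prove that there are two separate transitions: the neutral stack first dimerizes, and later jumps to a dimerized ionic state.

___

Mixed stacks of electron donors (D) and acceptors (A) can change both their ionicity and their structure at the neutral-ionic transition (NIT) [1]. They are described by a Hubbard model with alternating site energies $\pm\Delta$ [2]. In a rigid lattice, a narrow bond-ordered phase separates the band insulator from the Mott insulator [3]. In a soft lattice, Peierls phonons favour dimerization, while Holstein vibrations favour a jump of the ionicity $\rho$ between the neutral (N, $\rho<1/2$) and ionic (I, $\rho>1/2$) regimes.

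We adopt the model of Painelli, Del Freo and Soos [4]. Doubly ionized sites are excluded by taking $U,\Delta\to\infty$ at fixed $\Gamma=\Delta-U/2$, and one $k=0$ mode of each kind is treated adiabatically. With $t=1$, D on odd sites and $N$ electrons on $N$ sites,

$$H=-\sum_{i,\tau}[1+(-1)^i\delta]\,(c^+_{i\tau}c_{i+1,\tau}+{\rm h.c.})+(\Gamma+q)\sum_i(-1)^in_i+\frac{N\delta^2}{2\varepsilon_d}+\frac{Nq^2}{2\varepsilon_{sp}},\tag{1}$$

where $\tau$ labels spin, and $\varepsilon_d$ and $\varepsilon_{sp}$ are the Peierls and Holstein couplings. Equilibrium means the global minimum of the energy over the electronic state, $q$ and $\delta$. By inversion symmetry we take $\delta\ge0$.

Ionicities, dimerization amplitudes and infrared (IR) intensities were computed for 10 sites in Ref. [4], and the calculations were later extended to 16 sites [5,6]; see Ref. [7] for a review. Two scenarios emerged. Either the stack dimerizes and $\rho$ evolves continuously, or $\rho$ jumps and the stack dimerizes at the same point. A third scenario, with dimerization in the N phase followed by a discontinuous NIT, was sought without success in Ref. [4], which questioned whether it can occur. Related models have been studied by finite-size extrapolation and by approximate methods [8]. We know of no exact solution of a discontinuous NIT for Eqn. (1), nor of a proof that the third scenario exists.

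Here we give both. Define

$$\mu=2\Gamma+\varepsilon_{sp},\qquad \eta=\varepsilon_{sp}-4\varepsilon_d,\qquad \rho_0=\tfrac12\Big(1-\sqrt{1-2/\varepsilon_d^2}\Big).$$

Let $\varepsilon_d\ge\sqrt2$ and $\eta\ge0$, with at least one inequality strict. The following statements hold for every even ring with $N\ge6$ and for the infinite stack.

(a) The NIT is discontinuous. It occurs at a single $\mu=\mu_J$, with $|\mu_J|\le\eta\rho_0$, and no equilibrium has $\rho_0<\rho<1-\rho_0$. Moreover $\delta<1$, except at $\eta=\mu=0$.

(b) On the line $\varepsilon_{sp}=4\varepsilon_d$ the NIT is exactly at $\Gamma=-2\varepsilon_d$. The coexisting phases have $\delta=1$, and ionicities $\rho_0$ and $1-\rho_0$.

(c) For $\eta<1/(14\varepsilon_d)$ there is a separate dimerization transition in the N phase. The stack is regular at large $\mu$, but is dimerized whenever $|\mu-\mu_J|\le1/(14\varepsilon_d)-\eta$.

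(d) For large $\varepsilon_d$ this dimerization transition is unique and continuous. Throughout the N phase,

$$\delta^2=\max\{0,\;1-\varepsilon_d(\mu+\eta)+O(\varepsilon_d^{-2})\}.\tag{2}$$

The double transition then extends up to $\eta=1/\varepsilon_d+O(\varepsilon_d^{-3})$. Beyond this value the stack stays regular until $\rho$ jumps.

For example, at $\varepsilon_d=3/2$ and $\varepsilon_{sp}=6$ the ionicity of an already dimerized stack jumps from $1/3$ to $2/3$ at $\Gamma=-3$.

Isolated DA dimers with a self-consistent site energy have long been known to be bistable [9]. What has to be shown is that they are the true ground state (GS) of the deformable stack on the line (b), and that nearby the regular stack does not pre-empt them. We use a cluster bound of Anderson's type. The idea that such a bound can be saturated by dimers is familiar from spin models [10].

Let $-K$ be the hopping energy per DA pair in an arbitrary electronic state of mean ionicity $\rho$. Set

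$$x=\rho-\tfrac12,\qquad y=\sqrt{\rho(1-\rho)},\qquad a=2(1+\delta)^2,\qquad b=2(1-\delta)^2,\qquad s=a+b=4(1+\delta^2).$$

The bound is

$$K\le2y\sqrt M,\qquad M=(1-\rho)s+\rho\lambda,\qquad \lambda=\tfrac12\big(s+\sqrt{s^2-3ab}\big).\tag{3}$$

To prove it, label neutral and ionized molecules by $\nu=0$ and $1$. Hopping can only create or destroy a singlet pair of adjacent ions, with amplitude $\sqrt a$ or $\sqrt b$. Assign to each D site its two bonds, so that every bond is counted once. On the corresponding ADA trimer, hopping acts within two blocks.

In the first block, the configuration $(000)$ is coupled to $(110)$ and $(011)$, and the coupling has norm $\sqrt s$. In the second, $(100)$ and $(001)$ are coupled to $(111)$. For each spin projection, the two valence bond states so created have overlap $\pm1/2$. Their Gram matrix has diagonal elements $a,b$ and off-diagonal elements $\pm\sqrt{ab}/2$. Its larger eigenvalue is $\lambda$, so this coupling has norm $\sqrt\lambda$. No hopping is possible from $(010)$ or $(101)$.

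Let $p_0,\dots,p_5$ be the probabilities of $(000)$; $(100)$ or $(001)$; $(110)$ or $(011)$; $(111)$; $(010)$; and $(101)$. By the Schwarz inequality, the energy gained on the trimer is

$$k\le2\sqrt{s\,p_0p_2}+2\sqrt{\lambda\,p_1p_3}.$$

Since $K=0$ at $\rho=0$ or $1$, we may assume $y>0$ and define

$$\alpha=\frac{\rho\sqrt M}{y},\qquad \beta=\frac{(1-\rho)\sqrt M}{y},\qquad \gamma=\frac{y(s-\lambda)}{\sqrt M}.$$

These numbers satisfy $\alpha(\beta+\gamma)=s$ and $(\alpha-\gamma)\beta=\lambda$. Also $\alpha\ge2\gamma\ge0$, because $s/2\le\lambda\le s$ gives $M\ge(1-\rho)s\ge2(1-\rho)(s-\lambda)$. The inequality between geometric and arithmetic means yields

$$k\le\alpha p_0+(\beta+\gamma)p_2+(\alpha-\gamma)p_1+\beta p_3 .$$

Adding the non-negative quantity $(\beta+2\gamma)p_4+(\alpha-2\gamma)p_5$ to the right side gives

$$k\le\alpha\langle1-\nu_D\rangle+\beta\langle\nu_D\rangle+\gamma\langle2\nu_D-\nu_A-\nu_{A'}\rangle .$$

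On averaging over D sites, the last term vanishes by charge neutrality. The rest is $\alpha(1-\rho)+\beta\rho=2y\sqrt M$, which proves Eqn. (3).

The Holstein coordinate relaxes to $q=\varepsilon_{sp}(1-\rho)$. Up to a constant, the energy per pair is then $F=\mu x+\varepsilon_{sp}y^2+\delta^2/\varepsilon_d-K$. Completing a square,

$$F=-\frac1{\varepsilon_d}+\mu x+\eta y^2+S,\qquad S=\frac{\big(\sqrt{1+\delta^2}-2\varepsilon_dy\big)^2}{\varepsilon_d}+\Big(4y\sqrt{1+\delta^2}-K\Big).\tag{4}$$

Both terms of $S$ are non-negative, since $M\le s$. If the first vanishes, then $0<\rho<1$. The second can then vanish only if $\lambda=s$, that is, if $\delta=1$. Thus $S=0$ requires

$$\delta=1,\qquad y=y_0\equiv1/(\sqrt2\,\varepsilon_d).$$

For an upper bound, put the state $\sqrt{1-\rho}\,|DA\rangle+\sqrt\rho\,|D^+A^-\rangle$ on every strong bond. This product state has $K=2\sqrt2(1+\delta)y$. Choosing $\delta=y/y_0$ gives

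$$S_{\rm trial}=2\varepsilon_d(y-y_0)^2.\tag{5}$$

For $\varepsilon_d\ge\sqrt2$ the value $y_0$ is reached at $x=\pm x_0$, where $x_0=\frac12-\rho_0$. At $\eta=\mu=0$ the global minima are therefore precisely the two phases described in (b).

For general $\eta\ge0$ and $\mu$, compare an equilibrium state with the trial state that has $|x|=x_0$ and $\mu x\le0$. Since $y^2=\frac14-x^2$, every equilibrium obeys

$$0\le S\le\eta(x^2-x_0^2)-\mu x-|\mu|x_0\le(|x|-x_0)\big[\eta(|x|+x_0)+|\mu|\big].\tag{6}$$

Unless $\eta=\mu=0$, the middle inequality is strict. Indeed, moving the trial state to slightly larger $|x|$ gains at least $(\eta+|\mu|)(x^2-x_0^2)$, while the cost (5) is of second order in $x^2-x_0^2$. It follows that $|x|>x_0$, and so $y<y_0$.

At such a $y$, any state with $\delta\ge1$ has $S\ge4\varepsilon_d(y_0-y)^2$ by Eqn. (4). This exceeds the trial value (5) at the same ionicity, and hence $\delta<1$.

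If $\mu x\ge0$, Eqn. (6) gives $|\mu|\le\eta(|x|-x_0)\le\eta\rho_0$. The stack is therefore N for $\mu>\eta\rho_0$ and I for $\mu<-\eta\rho_0$. Adding the minimum conditions at two values of $\mu$ gives $(\mu-\mu')(x-x')\le0$, so that $x$ is monotonic. As it never vanishes, it changes sign by a jump at a single $\mu_J$. This completes the proof of (a) and (b).

Without Holstein coupling, $\varepsilon_d=\sqrt2$ is the softest admissible lattice, since $\delta$ then reaches 1 [5,6]. Statement (a) lifts this restriction: for $\varepsilon_{sp}\ge4\varepsilon_d$, the jump skips all the ionicities at which a transfer integral would change sign. The exact line ends at $\varepsilon_d=\sqrt2$, $\varepsilon_{sp}=4\sqrt2$, where the jump $(1-2/\varepsilon_d^2)^{1/2}$ closes.

The IR intensity of a Holstein mode of frequency $\omega_v$ is proportional to $\omega_v\varepsilon_{sp}(\partial P/\partial\Gamma)^2$, with the derivative taken at fixed $q$ and $\delta$ [4]. Here $P$ is the polarization per site [11], in units of the electronic charge times the DA spacing. Let $W=2(\Gamma+q)$ be the energy of an ion pair, and let $e(W,\delta)$ be the electronic GS energy per pair, measured from the fully neutral state. At equilibrium,

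$$W=\mu+\varepsilon_{sp}(1-2\rho),\qquad\rho=\partial e/\partial W.\tag{7}$$

We shall use the following standard result [12]. Take a chain of independent units, each with a unique gapped GS, and add a sufficiently weak periodic interaction of finite range. The gap then persists, and the linked-cluster series for the energy per site and for local expectation values converge in a complex neighbourhood of zero coupling that does not depend on $N$. This applies at large $W$, where the units are molecules, and at small $b$, where they are dimers.

An isolated dimer has energy $(W-\Omega)/2$ and ionicity $\sigma=(1-W/\Omega)/2$, where $\Omega=\sqrt{W^2+4a}$. To obtain $P$ for the infinite stack we add a field $\mathcal E$, needed only to first order. It changes $W$ to $W-\mathcal E$ on strong bonds and to $W+\mathcal E$ on weak bonds.

A weak bond acts on two adjacent dimers in two ways. It creates the configuration $(01|10)$ with squared amplitude $b(1-\sigma)^2$ and excitation energy $\Omega+2\mathcal E$. It also creates $(10|01)$ with squared amplitude $b\sigma^2/4$ and excitation energy $\Omega-2\mathcal E$. The factor $1/4$ is the probability that the two inner spins form a singlet. Hence

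$$e=\frac{W-\mathcal E-\Omega}{2}-b\left[\frac{(1-\sigma)^2}{\Omega+2\mathcal E}+\frac{\sigma^2}{4(\Omega-2\mathcal E)}\right]+O(b^2),$$

with $\Omega$ and $\sigma$ evaluated at $W-\mathcal E$. We now use $2P=-\partial e/\partial\mathcal E$, $\partial\Omega/\partial W=1-2\sigma$ and $\partial\sigma/\partial W=-2\sigma(1-\sigma)/\Omega=-2a/\Omega^3$. At zero field,

$$2P=\sigma-\frac{b}{\Omega^2}\Big(1+4\sigma-\frac{51}4\sigma^2+\frac{15}2\sigma^3\Big)+O(b^2),$$

$$\frac{\partial P}{\partial\Gamma}=-\frac2{\Omega^3}\Big[a-b\Big(1+6\sigma-\frac{201}4\sigma^2+81\sigma^3-\frac{75}2\sigma^4\Big)\Big]+O(b^2).\tag{8}$$

The first term of Eqn. (8) is the known dimer result [13]. The second is the leading correction due to delocalization along the stack, at any ionicity. At $W=0$, for instance, $(\partial P/\partial\Gamma)^2=[1+25b/(16a)]/[32(1+\delta)^2]+O(b^2)$, which grows as the dimerization is reduced.

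The two phases in (b) have $b=0$, $a=8$ and, from Eqn. (7), $\Omega=4\varepsilon_d$. Both therefore have exactly

$$\Big(\frac{\partial P}{\partial\Gamma}\Big)^2=\frac1{16\,\varepsilon_d^6}.\tag{9}$$

On this line the vibronic intensity is continuous across the NIT, however large the jump in $\rho$. It also varies strongly along the line, although $\delta=1$ throughout. This is an exact form of the numerical finding [4] that the intensity is not a measure of $\delta$.

Two separate transitions occur if the N stack is already dimerized when it reaches $\mu_J$. For a regular stack $s=4$ and $\lambda=3$, so that Eqn. (3) gives $K\le2y\sqrt{4-\rho}\le4y-y\rho/2$. Every state with $\delta=0$ thus has

$$S\ge\frac{(1-u)^2}{\varepsilon_d}+\frac{y\rho}2,\qquad u=2\varepsilon_dy.\tag{10}$$

With $\rho\ge y^2$ and $\varepsilon_d^2\ge2$, this implies

$$\varepsilon_d^3S\ge2(1-u)^2+u^3/16 .$$

On the other hand, let $|\mu-\mu_J|\le1/(14\varepsilon_d)-\eta$. Since $|\mu_J|\le\eta\rho_0$, the square bracket in Eqn. (6) is at most $\eta(1-\rho_0)+|\mu|\le1/(14\varepsilon_d)$. The other factor is $|x|-x_0\le\rho_0-y^2$, and $\rho_0\le2y_0^2=1/\varepsilon_d^2$. Every equilibrium therefore has

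$$\varepsilon_d^3S\le(1-u^2/4)/14 .$$

These two bounds are incompatible. With $v=1-u$ we have $u^3\ge1-3v$ and $u^2\ge1-2v$, so the lower bound exceeds the upper one by at least $(224v^2-25v+1)/112$. This quadratic has negative discriminant and is always positive. The stack is thus dimerized on both sides of the jump.

It remains to show that the stack is regular far in the N regime. A single bond lowers the energy of the neutral state by $f(a)=(\sqrt{W^2+4a}-W)/2$, and two adjacent bonds lower it by $f(a+b)$. Larger linked clusters first contribute at sixth order in the hopping. Therefore

$$e=-f(a)-f(b)-2[f(a+b)-f(a)-f(b)]+O(W^{-5})=-\frac sW+\frac{s^2+2ab}{W^3}+O(W^{-5}).$$

The energy is analytic and even in $\delta$, so it is analytic in $\xi=\delta^2$ and the remainder may be differentiated. The derivative of the total energy per pair with respect to $\xi$ is

$$g=\frac1{\varepsilon_d}-\frac4W+\frac{8s-16(1-\xi)}{W^3}+O(W^{-5}),\tag{11}$$

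uniformly in $N$ and in $0\le\xi\le1$. Equilibrium requires $g=0$ if $\xi>0$, and $g\ge0$ if $\xi=0$. For large $\mu$, $W\ge\mu-\varepsilon_{sp}$ is large and $g>0$, so that $\delta=0$. This proves (c).

For large $\varepsilon_d$ the series covers the whole N phase. Put $\zeta=\varepsilon_d(\mu+\eta)$. By (a), this phase has $\rho\le\varepsilon_d^{-2}$ and $\mu\ge-\eta/2$, whence $0\le\eta\le2\zeta/\varepsilon_d$. For $\varepsilon_d^2\ge8$, Eqn. (7) then gives

$$W\ge4\varepsilon_d+(\zeta/2-8)/\varepsilon_d .$$

Since $g=(W-4\varepsilon_d)/(\varepsilon_dW)+O(W^{-3})$, the stack is regular whenever $\zeta$ exceeds a constant independent of $\varepsilon_d$ and $\eta$.

For $\zeta$ below that constant, set $W_0=\mu+\varepsilon_{sp}=4\varepsilon_d+\zeta/\varepsilon_d$, and note that $\varepsilon_{sp}/W_0=1+O(\varepsilon_d^{-2})$. Eqn. (7) reads $W=W_0-2\varepsilon_{sp}\,\partial e/\partial W$. Its right side has slope $O(\varepsilon_d^{-2})$ in $W$, so in the allowed range it has the unique solution

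$$W=W_0-2s/W_0+O(\varepsilon_d^{-3}).$$

On substitution in Eqn. (11) the terms in $8s$ cancel, leaving

$$4\varepsilon_d^3\,g=\zeta-1+\xi+O(\varepsilon_d^{-2}).$$

The remainder is analytic in $\xi$ and $\zeta$, with derivatives of the same order. Thus $g$ increases strictly with both variables. The equilibrium $\xi$ is consequently unique, continuous in $\mu$, and given by Eqn. (2). Dimerization starts at $\zeta=1+O(\varepsilon_d^{-2})$, while by (a) the N phase ends at $\zeta=\varepsilon_d\eta\,[1+O(\varepsilon_d^{-2})]$. Comparing these two values proves (d).

The vibronic bands can be followed between the two transitions in the same limit. To leading order $e=-a/(W-\mathcal E)-b/(W+\mathcal E)$, and $P$ is odd in $\delta$, so $P=4\delta W^{-2}[1+O(W^{-2})]$. It follows that

$$\Big(\frac{\partial P}{\partial\Gamma}\Big)^2=\frac{\delta^2}{16\,\varepsilon_d^6}\,\big[1+O(\varepsilon_d^{-2})\big],\tag{12}$$

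with $\delta^2$ from Eqn. (2). The bands appear at the first transition and grow linearly as $\Gamma$ decreases. The ionicity jumps after an interval in $\Gamma$ of $(1/\varepsilon_d-\eta)/2+O(\varepsilon_d^{-3})$.

The double transition also occurs within the usual stiffness limit $\varepsilon_d<\sqrt2$. There $y<y_0$ always holds, and so does $\delta<1$. Take $\varepsilon_d=1.4$ and $\varepsilon_{sp}=5.66$, so that $\eta=0.06$. At $\mu=0$ the trial energy is $2.86y^2-2\sqrt2\,y$. Its minimum, $-2/2.86\simeq-0.699301$, is reached at $|x|>0.074$ and lies below $-1/\varepsilon_d+\eta/4\simeq-0.699286$. In place of Eqn. (6) we then have

$$0\le S<0.06x^2-\mu x-0.074|\mu| .$$

As before, $x=0$ is excluded and $\rho$ jumps, now with $|\mu_J|<0.027$. For $|\mu|\le0.028$, consider the three ranges $|x|\le0.385$, $0.385\le|x|\le0.41$ and $|x|\ge0.41$. The last inequality gives $S<0.018$, $0.020$ and $0.027$, respectively. For a regular stack, Eqn. (10) gives $S>0.018$, $0.021$ and $0.028$. The stack is therefore dimerized on both sides of the jump, and by Eqn. (11) it is regular at large $\mu$.

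We have obtained an exact line of discontinuous NITs, together with its ionicities, dimerization amplitude and vibronic intensity. We have also proved that the model of Ref. [4] supports a dimerization transition in the N phase followed by a separate ionicity jump, at zero temperature and in the infinite stack. The two couplings must be closely balanced: for soft lattices the window above $\varepsilon_{sp}=4\varepsilon_d$ has relative width close to $1/(4\varepsilon_d^2)$.

Our lattices are softer than those of Ref. [4], which have $\varepsilon_d\le0.64$, and much softer than TTF-CA, for which $\varepsilon_d\sim0.15$–$0.3$ [6]. The bounds do not decide whether a double transition survives at those couplings. The continuity of the first transition has been proved only for large $\varepsilon_d$. Electrostatic interactions are covered at the mean-field level, where they only renormalize $\Gamma$ and $\varepsilon_{sp}$ in the equilibrium problem [6]. Their fluctuations, and those of the lattice, remain to be included.

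**References**

[1] J.B. Torrance, J.E. Vazquez, J.J. Mayerle, V.Y. Lee, Phys. Rev. Lett. 46 (1981) 253.

[2] N. Nagaosa, J. Takimoto, J. Phys. Soc. Jpn. 55 (1986) 2735.

[3] M. Fabrizio, A.O. Gogolin, A.A. Nersesyan, Phys. Rev. Lett. 83 (1999) 2014; L. Tincani, R.M. Noack, D. Baeriswyl, arXiv:0902.1057.

[4] A. Painelli, L. Del Freo, Z.G. Soos, arXiv:cond-mat/0112161.

[5] A. Girlando, A. Painelli, S.A. Bewick, Z.G. Soos, arXiv:cond-mat/0309035.

[6] Z.G. Soos, S.A. Bewick, A. Peri, A. Painelli, arXiv:cond-mat/0401261.

[7] G. D'Avino, A. Painelli, Z.G. Soos, Crystals 7 (2017) 144.

[8] B. Horovitz, J. Sólyom, Phys. Rev. B 35 (1987) 7081; T. Luty, Acta Phys. Pol. A 87 (1995) 1009; S. Caprara, M. Avignon, O. Navarro, Phys. Rev. B 61 (2000) 15667.

[9] Z.G. Soos, H.J. Keller, W. Moroni, D. Nöthe, Ann. N.Y. Acad. Sci. 313 (1978) 442; A. Painelli, A. Girlando, Phys. Rev. B 37 (1988) 5748.

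[10] P.W. Anderson, Phys. Rev. 83 (1951) 1260; C.K. Majumdar, D.K. Ghosh, J. Math. Phys. 10 (1969) 1388; D.S. Rokhsar, Phys. Rev. B 42 (1990) 2526.

[11] R. Resta, Phys. Rev. Lett. 80 (1998) 1800.

[12] N. Datta, R. Fernández, J. Fröhlich, J. Stat. Phys. 84 (1996) 455; D.A. Yarotsky, Commun. Math. Phys. 261 (2006) 799.

[13] A. Painelli, A. Girlando, J. Chem. Phys. 84 (1986) 5655.
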